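\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gt}{\mathcal{G}^{\mathrm{t}}}
\newcommand{\Gi}{\mathcal{G}^{\mathrm{t}}_{\mathrm{inv}}}

\begin{document}
\title[Magnetization in Superstable Continuum Ferromagnets]{Spontaneous Magnetization in Superstable Continuum Ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider particles in $\R^d$ that carry real spins and interact through a positional pair potential without hard core and a ferromagnetic spin-spin potential. Both potentials may have infinite range, and no relation between their ranges is imposed. For $d\geq 2$ and a symmetric spin distribution of unbounded support, we prove that superstability and regularity suffice for a phase transition. At large activity, translation invariant tempered Gibbs measures exist, and under each of them the magnetization is almost surely close to saturation. The same holds for $d=1$ if the spin-spin potential decays no faster than $|x|^{-2}$. For bounded spins the statement is false in general. In that case we find the condition on the singularity of the positional potential that is necessary and sufficient for magnetization to persist under all bounded perturbations of finite range.
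\end{abstract}

\maketitle

\section{Introduction}

\subsection{Posing the problem}

An infinite system is said to undergo a phase transition if it has several Gibbs measures at the same values of its parameters, see \cite{Geor}. For ferromagnets with real spins on $\Z^d$, $d\geq 2$, the conditions for this are very general. Superstability and regularity of the interaction yield the existence of Gibbs measures \cite{LP}, and a nontrivial symmetric spin distribution leads to spontaneous magnetization at low temperatures \cite{BS}. In a ferrofluid, the spins are carried by particles moving in $\R^d$. The graph along which the spins interact is then shaped by the positional forces, and much less is known. Spontaneous magnetization was obtained by Gruber and Griffiths \cite{GG} for Ising spins, and by Romano and Zagrebnov \cite{RZ} for bounded continuous spins. Georgii and H\"aggstr\"om \cite{GeHa} used percolation to prove that continuum Potts models have several Gibbs measures at large activity; see \cite{Hou} for the nonsymmetric case. The work closest to ours is that of Daletskii, Kondratiev and Kozitsky \cite{DKK}. They proved the existence of two tempered Gibbs measures at large activity for unbounded spins, $d\geq 2$, and strongly superstable interactions of finite range.

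In \cite{GeHa,Hou,DKK}, the repulsion between the particles must vanish beyond a distance $r$ that is small compared with the distance $R$ up to which the spin-spin potential is bounded away from zero. The condition is $r<R/(2\sqrt{d+3})$ in \cite{GeHa,Hou} and $r<R/4$ in \cite{DKK}. Its purpose is to shield the inner part of a cell from the particles outside, so that the cell fills up whatever its environment is. A condition of the same kind appears in the percolation theorem of \cite{St}. For the soft sphere potential $|x|^{-s}$ it fails for every $R$. For the Lennard-Jones potential it excludes spin interactions whose range is close to the particle diameter. Our aim is to decide whether a geometric condition is needed at all, that is, whether every superstable and regular continuum ferromagnet without hard core is magnetized at large activity.

\subsection{The paper overview}

A particle has a position $x\in X=\R^d$ and a spin $\sigma\in S=\R$ with symmetric a priori distribution $\chi$. The energy of a pair of particles is
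\begin{equation}\label{pair}
\Psi((x,\sigma),(x',\sigma'))=\Phi(x-x')-\phi(x-x')\sigma\sigma',\qquad \phi\geq 0,
\end{equation}
with the inverse temperature included in $\Phi$ and $\phi$. We address three questions.
\begin{itemize}
\item[(E)] \textit{Existence}: is there a translation invariant tempered Gibbs measure?
\item[(M)] \textit{Magnetization}: at large activity, are there two such measures with opposite nonzero magnetizations?
\item[(S)] \textit{Saturation}: at large activity, is \emph{every} such measure almost fully magnetized?
\end{itemize}

Theorem \ref{phase} answers all three in the affirmative for every superstable and regular model without hard core in which $\chi$ has unbounded support. For $d\geq2$, the only lower bound required of $\phi$ is that it be bounded away from zero on some ball, however small and wherever located. For $d=1$ we require $\liminf_{|x|\to\infty}x^2\phi(x)>0$, and the exponent $2$ is optimal. Thus the main theorem of \cite{DKK} holds without the relation between the ranges, without finite range, and with ordinary superstability in place of the strong one. Moreover, a translation invariant paramagnetic phase is excluded.

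For bounded spins, the same conclusions hold if $\Phi$ has a \emph{strong core}, see Definition \ref{coredf}. If $\Phi$ is radially nonincreasing near the origin, this just means that it is not integrable there. Theorem \ref{sharp} shows that this condition is exact: if it fails, a bounded perturbation of $\Phi$ destroys the magnetization at arbitrarily large activities. The particles then gather in separated clumps, a behavior known in physics for bounded potentials \cite{LLWL}. The theorem of \cite{GeHa}, which allows weak cores and small hard cores under its condition on the ranges, is not contained in ours.

As in \cite{GeHa,DKK}, we divide $X$ into cells and show, by inserting particles, that the well-filled cells dominate a Bernoulli field. Without shielding, the estimate used there is false, since a sufficiently dense environment keeps a cell empty. However, the cost of an insertion is only linear in the surrounding density, whereas the gain is $\log z$, where $z$ is the activity. We show that the density is $o(\log z)$, and that it remains so after conditioning on the states of any finite set of cells. This is Lemma \ref{momlm}, a superstability estimate in the spirit of \cite{Ru,KPR}. The passage from percolation to magnetization is made in Lemma \ref{2lm}, which applies to all translation invariant tempered Gibbs measures and needs no special boundary conditions.

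Section \ref{S2} fixes the notation. In Section \ref{S3}, we state the assumptions and the results, and settle (E). In Section \ref{S4}, Theorem \ref{phase} is reduced to a percolation estimate, which is proved in Section \ref{S5}. Section \ref{S6} contains the proof of Theorem \ref{sharp}.

\section{Marked configuration spaces}\label{S2}

\subsection{The spaces of configurations}

We mostly use the notation of \cite{DKK}. A marked configuration is a pair $\hat\gamma=(\gamma,\sigma_\gamma)$, where $\gamma\subset X$ is locally finite and $\sigma_\gamma=(\sigma_x)_{x\in\gamma}\in S^\gamma$. The set $\Gamma(X,S)$ of such pairs, with the $\sigma$-algebra generated by the counting variables, is a standard Borel space. For a Borel set $\Delta\subset X$, we write $\hat\gamma_\Delta$ for the restriction of $\hat\gamma$ to $\Delta$, and $\Gamma(\Delta,S)$ for the set of configurations located in $\Delta$. Cardinality is denoted by $N(\cdot)$, Lebesgue measure by $\Vol$, the closed ball by $B(x,r)$, and $\int f\,d\nu$ by $\nu(f)$.

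A measurable function is \emph{local} if it depends only on $\hat\gamma_\Delta$ for some bounded $\Delta$. It is a \emph{tail} function if it depends only on $\hat\gamma_{\Delta^c}$ for every bounded $\Delta$. The \emph{spin flip} is the map $(\gamma,\sigma_\gamma)\mapsto(\gamma,-\sigma_\gamma)$.

Let $\chi$ be a probability measure on $S$, and put $\chi_\gamma=\bigotimes_{x\in\gamma}\chi$. For $z>0$, the Lebesgue--Poisson measure $\hat\lambda_z$ on finite configurations is given by
\begin{equation*}
\int f\,d\hat\lambda_z=\sum_{n\geq0}\frac{z^n}{n!}\int_{(X\times S)^n}f(\{(x_1,s_1),\dots,(x_n,s_n)\})\prod_{i=1}^n dx_i\,\chi(ds_i).
\end{equation*}
Its restriction to $\Gamma(\Delta,S)$ has total mass $\exp(z\Vol(\Delta))$.

\subsection{Tempered measures}

For $l>0$ and $k\in\Z^d$, put
\begin{equation*}
\Xi_k=lk+[-l/2,l/2)^d,\qquad D_k=\Xi_k-\Xi_0=lk+(-l,l)^d,\qquad \gamma_k=\gamma\cap\Xi_k .
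\end{equation*}
Let $\mathcal L$ be the family of nonempty finite unions of the cells $\Xi_k$. For $\Lambda\in\mathcal L$, we write $k\in\Lambda$ if $\Xi_k\subset\Lambda$, and $|\Lambda|$ for the number of such $k$. Set
\begin{equation*}
M_\Delta=\sum_{x\in\gamma\cap\Delta}\sigma_x,\qquad T_\Delta=\sum_{x\in\gamma\cap\Delta}|\sigma_x|,
\end{equation*}
and $N_k=N(\gamma_k)$, $T_k=T_{\Xi_k}$, $G_k=N_k+T_k$.

\begin{definition}
A probability measure $\nu$ on $\Gamma(X,S)$ is \emph{tempered} if $\sup_k\nu(G_k^2)<\infty$.
\end{definition}

This property does not depend on $l$. By the Borel--Cantelli lemma, it implies that almost surely $G_k$ grows at most polynomially in $|k|$. Hence such measures are also tempered in the sense of \cite{DKK}, where subexponential growth is required.

The \emph{magnetization} and the \emph{saturation magnetization} of a configuration are
\begin{equation}\label{mt}
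m=\lim_{t\to\infty}(2t)^{-d}M_{[-t,t]^d},\qquad \tau=\lim_{t\to\infty}(2t)^{-d}T_{[-t,t]^d},
\end{equation}
provided both limits exist and are finite. Otherwise we set $m=\tau=0$. These are translation invariant tail functions, and $|m|\leq\tau$. Under a translation invariant tempered measure, the limits exist almost surely and in $L^1$ by the ergodic theorem \cite{NZ}.

\section{The model and main results}\label{S3}

\subsection{Description of the model}

Let $\Phi:X\to\R\cup\{+\infty\}$ and $\phi:X\to[0,\infty)$ be even and measurable, and put $\Phi_\pm=\max\{\pm\Phi,0\}$. The energy of a finite configuration is $U(\hat\gamma)=H(\gamma)+E(\sigma_\gamma)$, where
\begin{equation*}
H(\gamma)=\sum_{\{x,y\}\subset\gamma}\Phi(x-y),\qquad E(\sigma_\gamma)=-\sum_{\{x,y\}\subset\gamma}\phi(x-y)\sigma_x\sigma_y .
\end{equation*}

\begin{assumption}[A]\leavevmode
\begin{enumerate}
\item The numbers $\psi_k:=\sup_{x\in D_k}(\Phi_-(x)+\phi(x))$ satisfy $\|\psi\|_1:=\sum_k\psi_k<\infty$.
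\item $C_\delta:=\int_{|x|\geq\delta}\Phi_+(x)\,dx<\infty$ for every $\delta>0$.
\item The measure $\chi$ is symmetric, and $\chi(\{0\})<1$.
\item There exist $\epsilon_0,z_0,p_0>0$ such that
\begin{equation}\label{ss}
\int_{\Gamma(\Lambda,S)}\exp\Big(-U+\epsilon_0\sum_kT_k^2\Big)d\hat\lambda_{z_0}\leq e^{p_0|\Lambda|},\qquad\Lambda\in\mathcal L .
\end{equation}
\item There exists $\phi_*>0$ such that $\phi\geq\phi_*$ on some open ball. If $d=1$, then also $\liminf_{|x|\to\infty}x^2\phi(x)>0$.
\end{enumerate}
\end{assumption}

Items (1) and (2) express regularity and the absence of a hard core. Item (4) is superstability in an integrated form. It follows from the pointwise form
\begin{equation}\label{ssp}
\int\exp\Big(-U(\hat\gamma)+\epsilon_0\sum_kT_k^2\Big)\chi_\gamma(d\sigma_\gamma)\leq e^{CN(\gamma)} .
\end{equation}
By (3), we can fix once and for all $a>0$ such that
\begin{equation}\label{alpha}
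\alpha:=\chi(\{s:|s|\geq a\})>0 .
\end{equation}

\begin{definition}\label{coredf}
Let $Q_n=\int_{\Xi_0^n}e^{-H(\{x_1,\dots,x_n\})}dx_1\cdots dx_n$. We say that $\Phi$ has a \emph{strong core} if $n^{-2}\log Q_n\to-\infty$ as $n\to\infty$.
\end{definition}

Adding a bounded function to $\Phi$ does not affect this property. A cell of one size is covered by a bounded number of cells of any other size, and $\Phi$ is bounded below. Therefore neither Assumption (A) nor Definition \ref{coredf} depends on $l$.

\begin{remark}\label{corerk}
If $\Phi$ is integrable near the origin, Jensen's inequality gives $Q_n\geq e^{-Cn^2}$ for all $n$, so the core is not strong. Suppose instead that $\Phi(x)\geq u(|x|)$ near the origin, where $u\geq0$ is nonincreasing and $\int_0^1u(t)t^{d-1}dt=\infty$. This is Dobrushin's condition \cite{Do}, and it implies that the core is strong. Indeed, take $l$ small and put $u_j=u(2^{-j}l\sqrt d)$. Among $n$ points of $\Xi_0$, at least $(2^{-jd}n^2-n)/2$ pairs lie in a common dyadic subcube of generation $j$. Hence, for every $J$,
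\begin{equation*}
H\geq\frac12\sum_{j=1}^J(u_j-u_{j-1})(2^{-jd}n^2-n),
\end{equation*}
and the series $\sum_j(u_j-u_{j-1})2^{-jd}$ diverges.
\end{remark}

\begin{remark}\label{DKKrk}
The models of \cite{DKK}, $d\geq2$, satisfy Assumption (A) and have a strong core. Here we take $\Phi$, and not only $\Phi_+$, to be of finite range, as is required by the existence theorem of \cite{CDKP} on which \cite{DKK} relies. Items (1), (2), (3), (5) are then immediate. The other hypotheses of \cite{DKK} give $H\geq A_\Phi\sum_kN_k^v-B_\Phi N(\gamma)$ with $A_\Phi>0$ and $v>2$, so the core is strong. They also give $\int e^{\varkappa|s|^u}\chi(ds)<\infty$ with $\varkappa>0$ and $u>2(v-1)/(v-2)$. We have $-E+\sum_kT_k^2\leq C\sum_kT_k^2$, and the inequalities of H\"older and Young yield
\begin{equation*}
CT_k^2\leq\varkappa\sum_{x\in\gamma_k}|\sigma_x|^u+C'N_k^{(2u-2)/(u-2)} .
\end{equation*}
Since $(2u-2)/(u-2)<v$, we obtain (\ref{ssp}).

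The same computation applies to the Lennard-Jones potential in $\R^3$, for which $v=5$ (see \cite{RT}), with $\chi(ds)\propto e^{-s^4}ds$ and any $\phi$ satisfying (1) and (5).
\end{remark}

Unbounded spins and strong cores enter the proof of Theorem \ref{phase} only through the following bound.

\begin{lemma}\label{plm}
Under Assumption (A), there exists $\epsilon\in(0,1]$ such that
\begin{equation}\label{pz}
p(z):=\sup_{\Lambda\in\mathcal L}\frac1{|\Lambda|}\log\int_{\Gamma(\Lambda,S)}g\,d\hat\lambda_z,\qquad g:=\exp\Big(-U+\epsilon\sum_kG_k^2\Big),
\end{equation}
is finite for all $z>0$. If $\chi$ has unbounded support or $\Phi$ has a strong core, then
\begin{equation}\label{psmall}
p(z)=o(\log^2z),\qquad z\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Put $\epsilon=\min\{1,\epsilon_0/4,\epsilon_0a^2/8\}$, and let $b\geq a$ be such that $\alpha_b:=\chi(\{|s|\geq b\})>0$. Fix a finite $\gamma$. The average of $e^{-E}$ over the signs of the spins is a power series in the variables $|\sigma_x|$ with nonnegative coefficients, so it is nondecreasing in each of them. The function $f=\exp(\frac{\epsilon_0}2\sum_kT_k^2)$ is nondecreasing as well. Harris' inequality for the product measure of the $|\sigma_x|$ gives
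\begin{equation*}
\chi_\gamma(e^{-E}f^2)\geq\chi_\gamma(e^{-E}f)\,\chi_\gamma(f)\geq\chi_\gamma(e^{-E}f)\prod_k\alpha_b^{N_k}e^{\epsilon_0b^2N_k^2/2}.
\end{equation*}
Since $\epsilon G_k^2\leq\epsilon_0b^2N_k^2/4+\epsilon_0T_k^2/2$, it follows that
\begin{equation*}
(z/z_0)^{N(\gamma)}\chi_\gamma(g)\leq\chi_\gamma(e^{-U}f^2)\prod_k\exp\Big(N_k\log\frac z{z_0\alpha_b}-\frac{\epsilon_0b^2}4N_k^2\Big).
\end{equation*}
We maximize each factor over $N_k$ and use (\ref{ss}), obtaining
\begin{equation*}
p(z)\leq p_0+\frac1{\epsilon_0b^2}\log^2\frac z{z_0\alpha_b}.
\end{equation*}
Thus $p(z)<\infty$. If the support of $\chi$ is unbounded, $b$ can be taken arbitrarily large, and (\ref{psmall}) follows.

Now let $\chi$ be supported in $[-b,b]$ and let the core be strong. Then $g\leq\prod_k\exp(-H(\gamma_k)+cN_k^2)$ with $c=(1+\|\psi\|_1)(1+b)^2$. For each $A>0$, there is $C(A)$ such that $e^{cn^2}Q_n\leq C(A)e^{-An^2}$ for all $n$. Therefore
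\begin{equation*}
e^{p(z)}\leq C(A)\sum_{n\geq0}\frac{z^n}{n!}e^{-An^2}\leq C(A)\exp\Big(1+\frac{\log^2z}{4A}\Big),
\end{equation*}
which again yields (\ref{psmall}).
\end{proof}

The last computation is valid for $\epsilon=1$ and does not use (\ref{ss}). So item (4) holds automatically if the spins are bounded and the core is strong.

\subsection{Main results}

Let $\hat\xi$ be a configuration such that $\sum_j\psi_{k-j}G_j(\hat\xi)<\infty$ for all $k$. Under a tempered measure this holds almost surely. For a finite $\hat\eta$ with $\eta\cap\xi=\emptyset$, let $W(\hat\eta|\hat\xi)\in\R\cup\{+\infty\}$ be the sum of (\ref{pair}) over all pairs with one particle in $\hat\eta$ and the other in $\hat\xi$. Then
\begin{equation}\label{Wlow}
W(\hat\eta|\hat\xi)\geq-\sum_{k,j}\psi_{k-j}G_k(\hat\eta)G_j(\hat\xi).
\end{equation}
Put $U(\hat\eta|\hat\xi)=U(\hat\eta)+W(\hat\eta|\hat\xi)$. For $\Lambda\in\mathcal L$ and $\hat\eta\in\Gamma(\Lambda,S)$, (\ref{Wlow}) implies
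\begin{equation}\label{dens}
e^{-U(\hat\eta|\hat\xi)}\leq e^{Y_\Lambda(\hat\xi)}g(\hat\eta),\qquad Y_\Lambda:=\frac1{4\epsilon}\sum_{k\in\Lambda}\Big(\sum_j\psi_{k-j}G_j\Big)^2 .
\end{equation}
For a bounded Borel set $\Delta$, define the probability kernel $\Pi_\Delta$ by
\begin{equation*}
\Pi_\Delta(f|\hat\xi)=\frac1{Z_\Delta(\hat\xi)}\int_{\Gamma(\Delta,S)}f(\hat\eta\cup\hat\xi_{\Delta^c})\,e^{-U(\hat\eta|\hat\xi_{\Delta^c})}\hat\lambda_z(d\hat\eta).
\end{equation*}
The normalizing factor $Z_\Delta(\hat\xi)$ is finite by (\ref{dens}) and Lemma \ref{plm}. It is at least $1$, the contribution of $\hat\eta=\emptyset$.

A probability measure $\mu$ is a \emph{Gibbs measure} if it solves the Dobrushin--Lanford--Ruelle (DLR) equations $\mu\Pi_\Delta=\mu$ for all bounded Borel $\Delta$. By the consistency of the kernels, it suffices to check this for $\Delta\in\mathcal L$. Let $\Gt$ be the set of tempered Gibbs measures, and $\Gi$ the set of those invariant under all translations of $X$. Conditioning on a tail event preserves the DLR equations. Hence $\Gi$ is closed under conditioning on events of positive probability defined in terms of $m$ and $\tau$.

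\begin{theorem}\label{phase}
Let $d\geq1$ and let Assumption (A) hold. Suppose that $\chi$ has unbounded support or that $\Phi$ has a strong core. Then for every $\delta\in(0,1)$ there exists $z_c>0$ such that the following holds for all $z>z_c$.
\begin{enumerate}
\item[(i)] There exist $\mu^+,\mu^-\in\Gi$, interchanged by the spin flip, such that $\mu^+(m>0)=\mu^-(m<0)=1$. In particular, $N(\Gt)\geq2$.
\item[(ii)] For every $\mu\in\Gi$,
\begin{equation*}
\tau\geq1/\delta\quad\text{and}\quad|m|\geq(1-\delta)\tau\qquad\mu\text{-almost surely}.
\end{equation*}
\end{enumerate}
\end{theorem}

For bounded spins, the condition on the core cannot be weakened.

\begin{theorem}\label{sharp}
Let $d\geq2$, let $\chi$ have bounded support, and let $\Phi_0$ and $\phi$ have finite range. Suppose that $\Phi_0,\phi,\chi$ satisfy items (1), (2), (3), (5) of Assumption (A), and that the core of $\Phi_0$ is not strong. Then there exist a bounded radial function $\Phi_1\geq0$ of finite range and an unbounded set $\mathcal Z\subset(0,\infty)$ with the following properties. The model with $\Phi=\Phi_0+\Phi_1$ satisfies Assumption (A), and for $z\in\mathcal Z$ each of its Gibbs measures is invariant under the spin flip. If $\Phi_0$ is integrable, then $\mathcal Z$ contains all sufficiently large $z$.
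\end{theorem}

For $z\in\mathcal Z$ it follows that $m=0$ almost surely under each $\mu\in\Gi$, since otherwise one could condition on the sign of $m$. Thus, for bounded spins and finite ranges, $\Phi_0$ has a strong core if and only if all its superstable perturbations by bounded functions of finite range are magnetized at all large activities. Theorem \ref{sharp} does not assert uniqueness of the Gibbs measure, as positional order is not excluded.

\begin{remark}\label{optrk}
Two other hypotheses of Theorem \ref{phase} are needed as well.

(a) Item (2) cannot be dropped. Let $\Phi(x)=+\infty$ for $1\leq|x|\leq3$, and $\phi(x)=0$ for $|x|>1$. A chain of particles with steps of length at most $1$ then stays within distance $1$ of its starting point. So all Gibbs measures are invariant under the spin flip, by the argument at the end of Section \ref{S6}.

(b) Let $d=1$ and $\phi(x)\leq C(1+|x|)^{-s}$ with $s>2$. Then $m=0$ almost surely, for all $z$ and all $\mu\in\Gi$. Otherwise, by conditioning and flipping, we could assume $\mu(m>0)=1$. Reversing the spins in an interval $\Lambda\in\mathcal L$ changes the energy by at most $2\sum_{x\in\gamma\cap\Lambda,\,y\in\gamma\setminus\Lambda}\phi(x-y)|\sigma_x\sigma_y|$. The mean of this quantity is bounded by some $c>0$ independent of $\Lambda$. By the DLR equations and Markov's inequality, the image $A^-$ of a local event $A$ under the flip satisfies $\mu(A^-)\geq e^{-2c}(\mu(A)-1/2)$. By approximation this holds for all events, which is absurd for $A=\{m>0\}$.
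\end{remark}

\subsection{The existence of Gibbs measures}

For strongly superstable interactions of finite range, existence was proved in \cite{CDKP}. We use the standard compactness scheme, cf.\ \cite[Chapter 4]{Geor}, together with the bound
\begin{equation}\label{fvol}
\sup_{\Delta\in\mathcal L}\sup_k\Pi_\Delta(G_k^2|\emptyset)<\infty,
\end{equation}
which is proved independently in Lemma \ref{momlm}. To control the repulsion, we put
\begin{equation}\label{kappa}
\kappa_k=\int_{D_k}\Phi_+(x)\one_{\{|x|\geq l/4\}}dx,\qquad\text{so that}\quad\|\kappa\|_1\leq2^dC_{l/4}<\infty .
\end{equation}

\begin{proposition}\label{exist}
Under Assumption (A), $\Gi\neq\emptyset$ for every $z>0$.
\end{proposition}

\begin{proof}
Choose $\Delta_n\in\mathcal L$ containing $[-2n,2n]^d$, and set
\begin{equation*}
\mu_n=(2n)^{-d}\int_{[-n,n]^d}\Pi_{\Delta_n+x}(\cdot|\emptyset)\,dx .
\end{equation*}
By (\ref{fvol}), there is $C$ such that all $\mu_n$ belong to the set $\mathcal P_C$ of probability measures $\nu$ with $\sup_k\nu(G_k^2)\leq C$.

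Fix $\Lambda\in\mathcal L$. For large $n$ we have $\mu_n\Pi_\Lambda=\mu_n$. Also, $\nu(Y_\Lambda)$ is bounded on $\mathcal P_C$ by a constant $C'$. By (\ref{dens}), for measurable $A\subset\Gamma(\Lambda,S)$ and $t>0$,
\begin{equation*}
\mu_n(\hat\gamma_\Lambda\in A)\leq C'/t+e^t\int_Ag\,d\hat\lambda_z .
\end{equation*}
So the laws of $\hat\gamma_\Lambda$ have uniformly integrable densities with respect to $\hat\lambda_z$. The Dunford--Pettis theorem, a diagonal argument and Kolmogorov's extension theorem give a subsequence converging to a probability measure $\mu$ on all bounded local functions. Truncating $G_k^2$ shows that $\mu\in\mathcal P_C$. A fixed translation changes $\mu_n$ by $O(1/n)$ in total variation, so $\mu$ is translation invariant.

It remains to verify the DLR equations. Let $f$ be local with $|f|\leq1$. Let $\Lambda'\in\mathcal L$ contain the $l$-neighborhood of $\Lambda$ and the region on which $f$ depends. For $\hat\eta\in\Gamma(\Lambda,S)$, let $\varrho(\hat\eta,\hat\xi)$ be the sum of $|\Psi|$ over the pairs with one particle in $\hat\eta$ and the other in $\hat\xi_{X\setminus\Lambda'}$. Since $\chi$ has a finite first moment by (\ref{ss}), we have, for $\nu\in\mathcal P_C$,
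\begin{equation*}
\int\!\!\int_{\Gamma(\Lambda,S)}\varrho\,d\hat\lambda_z\,d\nu\leq C''\sum_{k\in\Lambda,\,j\notin\Lambda'}(\psi_{k-j}+\kappa_{k-j}),
\end{equation*}
with $C''$ independent of $\nu$ and $\Lambda'$. The right-hand side tends to $0$ as $\Lambda'\nearrow X$. From (\ref{dens}) and $Z_\Lambda\geq1$ we get
\begin{equation*}
|\Pi_\Lambda(f|\hat\xi)-\Pi_\Lambda(f|\hat\xi_{\Lambda'})|\leq2e^{Y_\Lambda(\hat\xi)}\int_{\Gamma(\Lambda,S)}g\min\{1,\varrho\}\,d\hat\lambda_z .
\end{equation*}
We use this on $\{Y_\Lambda\leq t\}$, together with $g\min\{1,\varrho\}\leq(g-t')_++t'\varrho$, and use the bound $2$ on the complement. Let $\Lambda'\nearrow X$, then $t'\to\infty$, then $t\to\infty$. We find that the local functions $\Pi_\Lambda(f|\hat\xi_{\Lambda'})$ converge to $\Pi_\Lambda(f|\hat\xi)$ in $L^1(\nu)$, uniformly in $\nu\in\mathcal P_C$. Hence the identity $\mu_n\Pi_\Lambda(f)=\mu_n(f)$ passes to the limit.
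\end{proof}

\section{Proof of the main result}\label{S4}

\subsection{Proof of Theorem \ref{phase}}

Let $\mathsf E$ consist of $0$ and the $2d$ unit vectors of $\Z^d$, and put $\phi_k=\inf_{D_k}\phi$. We may assume that the ball in item (5) does not contain the origin. In this section and the next one, we fix a sufficiently small $l\leq1$ and $k_0\in\Z^d$ such that
\begin{equation}\label{k0}
k_0+e\neq0\quad\text{and}\quad\phi_{k_0+e}\geq\phi_*\qquad\text{for all }e\in\mathsf E .
\end{equation}
Theorem \ref{phase} is a consequence of the following estimate, which is uniform in the size of the block $\Delta$.

\begin{lemma}\label{1lm}
Under the assumptions of Theorem \ref{phase}, for every $\delta\in(0,1)$ there exists $z_c>0$ such that
\begin{equation*}
\mu(T_0)\geq1/\delta,\qquad\mu(|M_\Delta|)\geq(1-\delta)\mu(T_\Delta)
\end{equation*}
for all $z>z_c$, $\mu\in\Gi$ and $\Delta\in\mathcal L$.
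\end{lemma}

\begin{proof}[Proof of Theorem \ref{phase}]
By Lemma \ref{1lm} and the $L^1$-convergence in (\ref{mt}), each $\mu\in\Gi$ satisfies
\begin{equation}\label{means}
\mu(\tau)=l^{-d}\mu(T_0)\geq1/\delta,\qquad\mu(|m|)\geq(1-\delta)\mu(\tau).
\end{equation}
Suppose that one of the events $\{\tau<1/\delta\}$ and $\{|m|<(1-\delta)\tau\}$ had positive probability. Conditioning on it would produce an element of $\Gi$ violating (\ref{means}). This proves (ii).

By Proposition \ref{exist} there is $\mu\in\Gi$, and $m\neq0$ almost surely by (ii). The spin flip maps $\Gi$ to itself, so we may assume that $\mu(m>0)>0$. Then $\mu^+=\mu(\cdot\,|\,m>0)$ and its image $\mu^-$ under the flip satisfy (i).
\end{proof}

\subsection{Proof of Lemma \ref{1lm}}

Given $\hat\gamma$, join each pair $\{x,y\}\subset\gamma$ by an edge, independently, with probability
\begin{equation}\label{edges}
1-e^{-J_{xy}},\qquad J_{xy}:=\phi(x-y)|\sigma_x||\sigma_y| .
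\end{equation}
Let $\zeta$ be the joint law of $\hat\gamma$ and the edges when $\hat\gamma$ is distributed according to $\mu$. The connected components of the resulting graph are called clusters. Put
\begin{equation*}
K_\Delta=\max_{\mathcal C}\sum_{x\in\mathcal C\cap\Delta}|\sigma_x|,
\end{equation*}
where the maximum is over all clusters $\mathcal C$, and $K_\Delta=0$ if $\gamma\cap\Delta=\emptyset$.

\begin{lemma}\label{2lm}
For all $z>0$, $\mu\in\Gi$ and $\Delta\in\mathcal L$,
\begin{equation*}
\mu(|M_\Delta|)\geq2\zeta(K_\Delta)-\mu(T_\Delta).
\end{equation*}
\end{lemma}

\begin{lemma}\label{perc}
Under the assumptions of Theorem \ref{phase}, for every $\delta\in(0,1)$ there exists $z_c>0$ such that
\begin{equation*}
\mu(T_k)\geq1/\delta,\qquad\zeta(K_\Delta)\geq(1-3\delta)\mu(T_\Delta)
\end{equation*}
for all $z>z_c$, $\mu\in\Gt$, $k\in\Z^d$ and $\Delta\in\mathcal L$.
\end{lemma}

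Lemma \ref{perc} is proved in Section \ref{S5}.

\begin{proof}[Proof of Lemma \ref{1lm}]
Apply Lemma \ref{perc} with $\delta/6$ in place of $\delta$, and insert the result in Lemma \ref{2lm}.
\end{proof}

\subsection{Proof of Lemma \ref{2lm}}

We use the following standard consequence of the Edwards--Sokal coupling and the comparison inequalities for random-cluster measures, see \cite[Chapters 1 and 3]{Gri}. Consider the Ising measure on a finite set with weights $\exp(\sum_{\{x,y\}}J_{xy}s_xs_y)$, where $s_x=\pm1$ and $J_{xy}\geq0$. It can be coupled with independent bond percolation with probabilities $\tanh J_{xy}$ in such a way that $s$ is constant on every cluster. Since $\tanh J\geq1-e^{-J}$, the same is true for the probabilities (\ref{edges}).

Fix a cube $\Delta'\in\mathcal L$ containing $\Delta$. Define $K_{\Delta,\Delta'}$ like $K_\Delta$, but using only the edges with both ends in $\Delta'$. Let $\Lambda\in\mathcal L$ be a cube tiled by $n$ translates $\Delta'_1,\dots,\Delta'_n$ of $\Delta'$. Let $\Delta_i\subset\Delta'_i$ be the corresponding translates of $\Delta$, and put $K_i=K_{\Delta_i,\Delta_i'}$. Since $\psi$ is summable and $\mu$ is tempered, the quantity
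\begin{equation*}
I_\Lambda=\sum_{k\in\Lambda,\,j\notin\Lambda}\psi_{k-j}T_kT_j
\end{equation*}
satisfies $\mu(I_\Lambda)=o(n)$ as $n\to\infty$.

Let $\mathcal F$ be the $\sigma$-algebra generated by the positions and the absolute values of the spins. Condition on $\mathcal F$ and on the spins outside $\Lambda$. By the DLR equations and the symmetry of $\chi$, the signs of the nonzero spins in $\Lambda$ form an Ising model with couplings $J_{xy}$ and a boundary term of absolute value at most $I_\Lambda$. Their law has density at most $e^{2I_\Lambda}$ with respect to the Ising measure without the boundary term. As $I_\Lambda$ is $\mathcal F$-measurable, the same bound holds for their law given $\mathcal F$ alone.

We couple the Ising measure without the boundary term with percolation as above. The spins of a cluster have a common sign, so $|M_{\Delta_i}|\geq K_i-(T_{\Delta_i}-K_i)$ in this coupling. Given $\mathcal F$, the variables $K_i$ are independent, and $0\leq K_i\leq T_{\Delta_i}$. For $t>0$, Jensen's inequality and the bound $e^{-y}\leq1-y+y^2/2$, $y\geq0$, yield
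\begin{align*}
-t\sum_{i=1}^n\mu\big(|M_{\Delta_i}|+T_{\Delta_i}\,\big|\,\mathcal F\big)
&\leq\log\mu\Big(e^{-t\sum_i(|M_{\Delta_i}|+T_{\Delta_i})}\,\Big|\,\mathcal F\Big)\\
&\leq2I_\Lambda+\sum_{i=1}^n\log\zeta(e^{-2tK_i}|\mathcal F)\\
&\leq2I_\Lambda+\sum_{i=1}^n\big[-2t\,\zeta(K_i|\mathcal F)+2t^2T_{\Delta_i}^2\big].
\end{align*}
We take expectations, use translation invariance and divide by $tn$. This gives
\begin{equation*}
\mu(|M_\Delta|)+\mu(T_\Delta)\geq2\zeta(K_{\Delta,\Delta'})-2t\mu(T_\Delta^2)-\frac{2\mu(I_\Lambda)}{tn}.
\end{equation*}
Let $n\to\infty$, then $t\to0$, and finally $\Delta'\nearrow X$. Since $K_{\Delta,\Delta'}\nearrow K_\Delta$, the lemma follows.\hfill$\square$

\section{Existence of the percolation}\label{S5}

\subsection{The auxiliary percolation model}

For $n\in\N$ and $q\in(0,1)$, consider the following random graph, whose law we denote by $P_{n,q}$. Each site $k\in\Z^d$ carries $n$ vertices and is \emph{good} with probability $q$. Two vertices at distinct sites $k,j$ are joined with probability $1-\exp(-a^2\phi_{k-j})$. All these choices are independent. Let $A_{kj}$ be the event that $k$ and $j$ are good and that all the vertices at $k$ and $j$ are connected to each other by paths visiting good sites only.

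\begin{lemma}\label{auxlm}
For every $\delta>0$, there exist $q\in(1/2,1)$ and $n_0$ such that $P_{n,q}(A_{kj})\geq1-\delta$ for all $n\geq n_0$ and $k,j\in\Z^d$.
\end{lemma}

\begin{proof}
Call $k$ \emph{open} if it is good and, for each $e\in\mathsf E$, the site $k+k_0+e$ is good and the bipartite graph between the vertices at $k$ and those at $k+k_0+e$ is connected. By (\ref{k0}), the edges of this bipartite graph are present with probability at least $p_*=1-e^{-a^2\phi_*}$. For $n\geq2$, the graph is connected if any two vertices on the same side have a common neighbor. This fails with probability at most $n^2(1-p_*^2)^n$. Hence
\begin{equation}\label{open}
P_{n,q}(k\text{ is open})\to1,\qquad n\to\infty,\quad q\to1 .
\end{equation}

The vertices at an open site are connected to each other. If two neighboring sites $k$ and $k+e$ are open, their vertices are connected through the site $k+k_0+e$. We call such sites \emph{linked}. If $d=1$, item (5) gives $k_1>|k_0|+1$ and $c>0$ such that $\phi_k\geq c/k^2$ for $|k|\geq k_1$. In this case, we also call open sites $k,j$ with $|k-j|\geq k_1$ linked if some edge joins a vertex at $k$ to a vertex at $j$. Such edges are independent of the field of open sites. For large $n$, there is one between $k$ and $j$ with probability at least $1-\exp(-2/|k-j|^2)$. In every dimension, $A_{kj}$ occurs if $k$ and $j$ are joined by a chain of linked open sites.

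We compare this graph with an independent reference model, using three known results.
\begin{itemize}
\item[(a)] For $d\geq2$, Bernoulli site percolation on $\Z^d$ with density $\lambda<1$ close enough to $1$ has almost surely exactly one infinite cluster, see \cite{AKN}.
\item[(b)] Consider independent site-bond percolation on $\Z$ with site density $\lambda$, in which a bond of length $j$ is present with probability $p_j<1$. If the $p_j$, $j\geq2$, are fixed and $\liminf_jj^2p_j>1$, then there is an infinite cluster whenever $\lambda$ and $p_1$ are close enough to $1$ \cite{NS}. It is almost surely unique \cite{AKN,GKN}. We take $p_j=1-e^{-2/j^2}$ for $j\geq k_1$ and $p_j=0$ for $1<j<k_1$.
\item[(c)] Given $\lambda<1$ and a finite range of dependence, a $\{0,1\}$-valued field on $\Z^d$ with this range stochastically dominates the Bernoulli field of density $\lambda$, provided all its marginals are close enough to $1$ \cite{LSS}.
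\end{itemize}

Fix a reference model as in (a) or (b), with infinite cluster $\mathcal C_\infty$. Choose $r$ such that $\mathcal C_\infty$ meets $[-r,r]^d$ with probability at least $1-\delta/4$. The range of dependence of the open sites is bounded independently of $n$ and $q$. Take $q$ close to $1$ and $n$ large. By (\ref{open}) and (c), the reference model can be realized as a subgraph of the graph of linked open sites. By (\ref{open}), all the sites of $[-r,r]^d$ are open with probability at least $1-\delta/4$. Thus any given site is open and joined to $\mathcal C_\infty$ with probability at least $1-\delta/2$, which proves the lemma.
\end{proof}

We return to the particle system. Call the cell $\Xi_k$ \emph{good} if it contains at least $n$ particles with $|\sigma_x|\geq a$. Since $K_\Delta$ weighs the particles by $|\sigma_x|$, we have to control the good cells also under the size-biased measures
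\begin{equation}\label{tilt}
\mu^w=\frac{w\mu}{\mu(w)},\qquad w=\min\{1+T_i,u\},\qquad\mu\in\Gt,\quad i\in\Z^d,\quad u\geq1 .
\end{equation}
The choice $u=1$ gives $\mu$ itself.

\begin{lemma}\label{domlm}
Under the assumptions of Theorem \ref{phase}, for all $n\in\N$ and $q\in(0,1)$ there exists $z_c>0$ with the following property. For $z>z_c$ and under every measure (\ref{tilt}), the field of good cells stochastically dominates the Bernoulli field of density $q$. Moreover, $\mu(T_k)\geq a\alpha\mu(N_k)$ for all $\mu\in\Gt$ and $k\in\Z^d$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{perc}]
Take $q$ and $n_0$ from Lemma \ref{auxlm}. Choose $n\geq n_0$ with $na/2\geq1/\delta$ and $na^2\alpha\phi_*\geq1/\delta$, and take $z_c$ from Lemma \ref{domlm}. Let $z>z_c$. Then $\mu(T_k)\geq naq\geq1/\delta$.

In each good cell $\Xi_k$, let $\gamma_k^*$ consist of the first $n$ particles with $|\sigma_x|\geq a$ in the lexicographic order. Let $\hat A_k$ be the event that $\Xi_0$ and $\Xi_{k+k_0}$ are good and that $\gamma_0^*\cup\gamma_{k+k_0}^*$ lies in one cluster. For $x\in\gamma_k^*$ and $y\in\gamma_j^*$ we have $J_{xy}\geq a^2\phi_{k-j}$. The events $A_{kj}$ are increasing in the good sites and in the edges. Hence, by Lemmas \ref{auxlm} and \ref{domlm}, $\hat A_k$ has probability at least $1-\delta$ when $\hat\gamma$ is distributed according to any $\mu^w$. That is, $\zeta(w\one_{\hat A_k^c})\leq\delta\mu(w)$. Taking $i=k$ and letting $u\to\infty$, we get
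\begin{equation}\label{loss1}
\zeta(T_k\one_{\hat A_k^c})\leq\delta(1+\mu(T_k))\leq2\delta\mu(T_k).
\end{equation}

If $\Xi_{k+k_0}$ is good, let $T_k'$ be the sum of $|\sigma_x|$ over those $x\in\gamma_k$ that have no edge to $\gamma_{k+k_0}^*$. Otherwise put $T_k'=0$. By (\ref{k0}), (\ref{edges}) and Lemma \ref{domlm},
\begin{equation}\label{loss2}
\zeta(T_k')\leq\mu\Big(\sum_{x\in\gamma_k}|\sigma_x|e^{-na\phi_*|\sigma_x|}\Big)\leq\frac{\mu(N_k)}{na\phi_*}\leq\delta\mu(T_k).
\end{equation}
On $\hat A_k$, the particles of $\gamma_k$ not counted in $T_k'$ belong to the cluster containing $\gamma_0^*$. Therefore
\begin{equation*}
K_\Delta\geq\sum_{k\in\Delta}\big(T_k-T_k\one_{\hat A_k^c}-T_k'\big),
\end{equation*}
and the assertion follows from (\ref{loss1}) and (\ref{loss2}).
\end{proof}

\subsection{Proof of Lemma \ref{domlm}}

Fix $n_*\in\N$ and put $\vartheta_k=\one_{\{N_k\geq n_*\}}$. We consider the conditional measures
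\begin{equation}\label{nu}
\nu=\mu^w(\,\cdot\,|\,\vartheta_j=\beta_j\text{ for all }j\in\mathsf K).
\end{equation}
Here $\mu^w$ is as in (\ref{tilt}), the set $\mathsf K\subset\Z^d$ is finite, $\beta\in\{0,1\}^{\mathsf K}$, and the condition has positive probability. The next estimate replaces the condition on the ranges. It is proved in Subsection \ref{SSmom}.

\begin{lemma}\label{momlm}
Let Assumption (A) hold. There is a constant $C$, depending only on $\Phi,\phi,\chi,l$ and $n_*$, such that
\begin{equation}\label{mom}
\sup_k\nu(G_k^2)\leq C(1+p(z))
\end{equation}
for all $z\geq1$ and all measures (\ref{nu}). The same bound holds for $\nu=\Pi_\Delta(\cdot|\emptyset)$, for all $\Delta\in\mathcal L$ and $z>0$.
\end{lemma}

The density of the measure (\ref{nu}) with respect to $\mu$ is proportional to a product of functions of single cells, namely $w$ and the indicators of the events $\{\vartheta_j=\beta_j\}$. For $\Lambda\in\mathcal L$, let $v_\Lambda$ be the product of those factors that belong to the cells of $\Lambda$. By the DLR equations, the law of $\hat\gamma_\Lambda$ under $\nu$, given $\hat\gamma_{\Lambda^c}=\hat\xi$, is
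\begin{equation}\label{cond}
\frac1{\tilde Z_\Lambda(\hat\xi)}\,v_\Lambda(\hat\eta)\,e^{-U(\hat\eta|\hat\xi)}\hat\lambda_z(d\hat\eta),
\end{equation}
where $\tilde Z_\Lambda(\hat\xi)$ is the normalizing factor. Let $\Xi_k^\circ$ be the cube of side $l/2$ concentric with $\Xi_k$. By (\ref{kappa}),
\begin{equation}\label{inner}
\int_{\Xi_k^\circ}\Phi_+(x-y)\,dx\leq\kappa_{k-j},\qquad y\in\Xi_j,\quad j\neq k .
\end{equation}

\begin{lemma}\label{inslm}
Under the assumptions of Theorem \ref{phase}, for all $n_*\in\N$ and $q_0\in(0,1)$ there exists $z_c>1$ such that $\nu(N_k\geq n_*)\geq q_0$ for all $z>z_c$, all measures (\ref{nu}), and all $k\notin\mathsf K$.
\end{lemma}

\begin{proof}
We begin with the insertion argument of \cite{GeHa,DKK}, keeping track of the environment. Put $V_0=(l/2)^d$ and choose $\delta>0$ such that $n_*\Vol(B(0,\delta))\leq V_0/2$. Condition on the configuration $\hat\xi$ outside $\Xi_k$, and set
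\begin{equation*}
F=\frac2{V_0}\sum_{j\neq k}\kappa_{k-j}N_j(\hat\xi).
\end{equation*}
Let $\hat\eta\in\Gamma(\Xi_k,S)$ have fewer than $n_*$ particles. The points of $\Xi_k^\circ$ at distance at least $\delta$ from $\eta$ form a set of volume at least $V_0/2$. We apply Jensen's inequality with $x$ uniform on this set and $s$ distributed according to $\chi$. The spin-spin terms have mean zero because $\chi$ is symmetric. By item (2) and (\ref{inner}), we obtain
\begin{equation}\label{ins}
\int_{\Xi_k}\int_Se^{-W(\{(x,s)\}|\hat\eta\cup\hat\xi)}\chi(ds)\,dx\geq\frac{V_0}2\exp\Big(-\frac{2n_*C_\delta}{V_0}-F\Big).
\end{equation}

Put $\omega_n=\nu(N_k=n|\hat\xi)$. Since $k\notin\mathsf K$, the factor $v_{\Xi_k}$ is either $1$ or $w$, and it does not decrease when a particle is added. So (\ref{cond}) and (\ref{ins}) give
\begin{equation*}
\omega_{n+1}\geq c_*ze^{-F}\omega_n\quad\text{for }n<n_*,\qquad c_*:=\frac{V_0}{2n_*}e^{-2n_*C_\delta/V_0}.
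\end{equation*}
Summing over $n<n_*$ yields $\nu(N_k<n_*|\hat\xi)\leq e^F/(c_*z)$. We use this bound when $F\leq\frac12\log z$. The probability of the opposite event is estimated by Markov's inequality and Lemma \ref{momlm}. Thus
\begin{equation*}
\nu(N_k<n_*)\leq\frac1{c_*\sqrt z}+\frac{2\nu(F)}{\log z}\leq\frac1{c_*\sqrt z}+\frac{4\|\kappa\|_1}{V_0}\,\frac{\sqrt{C(1+p(z))}}{\log z}.
\end{equation*}
By (\ref{psmall}), the right-hand side tends to $0$ as $z\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{domlm}]
We use the following elementary fact twice. If each term of a sequence of $\{0,1\}$-valued random variables equals $1$ with conditional probability at least $q'$ given the preceding ones, then the sequence dominates the Bernoulli sequence of density $q'$.

Under $\mu^w$, the law of a spin $\sigma_x$ given $\gamma$ and all the other spins is proportional to $w\,e^{hs}\chi(ds)$, where $h=\sum_{y\neq x}\phi(x-y)\sigma_y$. So the law of $|\sigma_x|$ is its a priori law multiplied by a function proportional to $w\cosh(hs)$, which is nondecreasing in $|s|$. Hence $|\sigma_x|\geq a$ with conditional probability at least $\alpha$, see (\ref{alpha}). For $w=1$ this gives $\mu(T_k)\geq a\alpha\mu(N_k)$. It also shows that, given $\gamma$, the indicators of the events $\{|\sigma_x|\geq a\}$, $x\in\gamma$, dominate independent Bernoulli variables with mean $\alpha$.

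Choose $n_*$ so large that a binomial variable with parameters $n_*$ and $\alpha$ is at least $n$ with probability at least $\sqrt q$. Then the field of good cells dominates $(\vartheta_k\varsigma_k)_{k\in\Z^d}$, where $(\varsigma_k)$ is a Bernoulli field of density $\sqrt q$ independent of $\gamma$. Take $z_c$ from Lemma \ref{inslm} with $q_0=\sqrt q$. For $z>z_c$, the field $(\vartheta_k)$ dominates the Bernoulli field of density $\sqrt q$, and the lemma follows.
\end{proof}

\subsection{Proof of Lemma \ref{momlm}}\label{SSmom}

Below, $C_1,C_2$ depend only on $\Phi,\phi,\chi,l$ and $n_*$. Let $z\geq1$, let $\nu$ be as in (\ref{nu}), and put $f_k=\nu(G_k^2)$. The sequence $(f_k)$ is bounded, since $\nu$ has a bounded density with respect to a tempered measure. Fix $\Lambda\in\mathcal L$.

We first bound $\tilde Z_\Lambda$ in (\ref{cond}) from below. Choose $n_*$ cubes in $\Xi_0^\circ$, of equal volume $V_*\leq1$ and at mutual distances at least $\delta>0$. Place a copy of this family in each cell $\Xi_k\subset\Lambda$ with $k\in\mathsf K$ and $\beta_k=1$. Consider the configurations in $\Lambda$ that have exactly one particle in each of these small cubes and no other particles. On this set $v_\Lambda\geq1$, and its $\hat\lambda_z$-measure is at least $V_*^{n_*|\Lambda|}$.

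Under the normalized restriction of $\hat\lambda_z$ to this set, the positions are independent and uniform in their cubes, and the spins are independent with law $\chi$. The spin-spin terms of $U(\hat\eta|\hat\xi)$ therefore have mean zero. By item (2) and (\ref{inner}), the mean of $U(\hat\eta|\hat\xi)$ is at most
\begin{equation*}
\frac{n_*}{V_*}\sum_{k\in\Lambda}\Big(n_*C_\delta+n_*\|\kappa\|_1+\sum_{j\notin\Lambda}\kappa_{k-j}N_j(\hat\xi)\Big).
\end{equation*}
Since $N_j\leq G_j^2$, Jensen's inequality gives
\begin{equation}\label{Zlow}
-\log\tilde Z_\Lambda(\hat\xi)\leq C_1\Big(|\Lambda|+\sum_{k\in\Lambda,\,j\notin\Lambda}\kappa_{k-j}G_j(\hat\xi)^2\Big).
\end{equation}

Next, set
\begin{equation*}
V=\frac\epsilon2\sum_{k\in\Lambda}G_k^2,\qquad I=\sum_{k\in\Lambda,\,j\notin\Lambda}\psi_{k-j}G_kG_j .
\end{equation*}
Both functions are $\nu$-integrable. From $w\leq e^{G_i}\leq\exp(\frac1{2\epsilon}+\frac\epsilon2G_i^2)$ we get $v_\Lambda\leq\exp(\frac1{2\epsilon}+V)$. By (\ref{cond}), (\ref{Wlow}) and (\ref{pz}),
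\begin{equation*}
\nu(e^{V-I}|\hat\xi)\leq\frac{e^{1/(2\epsilon)}}{\tilde Z_\Lambda(\hat\xi)}\int_{\Gamma(\Lambda,S)}e^{2V-U}d\hat\lambda_z\leq\frac{e^{1/(2\epsilon)+p(z)|\Lambda|}}{\tilde Z_\Lambda(\hat\xi)} .
\end{equation*}
We apply Jensen's inequality, insert (\ref{Zlow}), and integrate over $\hat\xi$. As $2G_kG_j\leq G_k^2+G_j^2$, the result is
\begin{equation}\label{rec}
\sum_{k\in\Lambda}f_k\leq c|\Lambda|+\sum_{k\in\Lambda,\,j\notin\Lambda}b_{k-j}(f_k+f_j),
\end{equation}
where $c=C_2(1+p(z))$ and $b_k=C_2(\psi_k+\kappa_k)$.

Inequality (\ref{rec}) also holds for $\nu=\Pi_\Delta(\cdot|\emptyset)$ and any $z>0$. In this case $G_k=0$ for $k\notin\Delta$, and the remaining $f_k$ are finite by Lemma \ref{plm}. The preceding argument applies in $\Lambda\cap\Delta$, with $v_{\Lambda\cap\Delta}=1$ and with the bound $Z_{\Lambda\cap\Delta}\geq1$ in place of (\ref{Zlow}).

It remains to deduce (\ref{mom}) from (\ref{rec}). Let $\mathsf Q=\{0,\dots,r-1\}^d$. Since $(b_k)$ is summable, we can choose $r$, depending only on $(b_k)$, such that
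\begin{equation*}
\partial_r:=\sum_{k\in\mathsf Q,\,j\notin\mathsf Q}b_{k-j}\leq2^{-d-2}r^d .
\end{equation*}
Put $f^*=\sup_i\sum_{k\in i+\mathsf Q}f_k$, which is finite. Fix $i_0\in\Z^d$ and sum (\ref{rec}) over the cubes $\Lambda=i+\mathsf Q$ with $i\in i_0+\{-r,\dots,r-1\}^d$. Each $k\in i_0+\mathsf Q$ belongs to $r^d$ of these cubes. The range of $i$ is a union of $2^d$ translates of $\mathsf Q$, so $\sum_if_{i+j}\leq2^df^*$ for every $j$. Therefore
\begin{equation*}
r^d\sum_{k\in i_0+\mathsf Q}f_k\leq(2r)^dr^dc+2^{d+1}\partial_rf^*\leq(2r)^dr^dc+\frac12r^df^* .
\end{equation*}
Taking the supremum over $i_0$, we get $f^*\leq2(2r)^dc$, which proves (\ref{mom}).\hfill$\square$

\section{Absence of the percolation for weak cores}\label{S6}

\subsection{The perturbation}

We work under the assumptions of Theorem \ref{sharp}. Let $\chi$ be supported in $[-b,b]$. A change of the unit of length only multiplies $z$ by a constant. So we may assume that $\Phi_0(x)=\phi(x)=0$ for $|x|>1$. In this section $l=1/\sqrt d$, so that every point of $\Xi_k$ is within distance $1/2$ of the center $lk$.

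Since the core of $\Phi_0$ is not strong, there exist $I_0>0$ and an infinite set $\mathcal N\subset\N$ such that its integrals $Q_n$ satisfy $Q_n\geq e^{-I_0n^2}$ for $n\in\mathcal N$. If $\Phi_0$ is integrable, we take $\mathcal N=\N$, see Remark \ref{corerk}. Put $c_d=37^d+37^{d(d+1)}$ and fix $L\geq4$ such that
\begin{equation}\label{L}
2L-1>c_d\big(2\sqrt{8L+12}+2\big).
\end{equation}
Let $O_k=B(lk,L+1/2)$, and let $n_L$ be the number of cells meeting $O_0$. Set
\begin{equation*}
A_0=1+\sup\big((\Phi_0)_-+b^2\phi\big),\qquad I_1=I_0+A_0+1,\qquad A_1=24I_1n_L,
\end{equation*}
and define
\begin{equation*}
\Phi_1(x)=A_0\one_{\{|x|\leq1\}}+A_1\one_{\{1<|x|\leq L\}},\qquad\mathcal Z=\bigcup_{n\in\mathcal N}[e^{2I_1n},e^{3I_1n}].
\end{equation*}
The set $\mathcal Z$ is unbounded, and it contains a half-line if $\mathcal N=\N$.

For $\Phi=\Phi_0+\Phi_1$, the pair energy $\Psi$ is nonnegative and vanishes at distances greater than $L$. At distances at most $1$, it satisfies $1\leq\Psi\leq\Phi_0+2A_0$. In particular $U\geq\sum_kN_k(N_k-1)/2$, so (\ref{ssp}) holds with $\epsilon_0=1/(2b^2)$. Thus Assumption (A) is satisfied.

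Let $n\in\mathcal N$ and $h:=\log z\in[2I_1n,3I_1n]$. Call a cell \emph{heavy} if it contains more than $2h/A_1$ particles. Call a particle \emph{crowded} if more than $2h/A_1$ particles lie at a distance in $(1,L]$ from it. Call $i\in\Z^d$ \emph{regular} if the following two conditions hold:
\begin{itemize}
\item[(a)] there is no crowded particle in $B(li,10L)$;
\item[(b)] $O_k$ meets a heavy cell whenever $lk\in B(li,10L)$.
\end{itemize}
This event depends only on the configuration in $B(li,12L)$.

\begin{lemma}\label{reglm}
There is a sequence $\varepsilon_n\to0$ such that
\begin{equation*}
\Pi_{B(li,12L)}(i\text{ is not regular}\,|\,\hat\xi)\leq\varepsilon_n
\end{equation*}
for all $i$, $\hat\xi$, $n\in\mathcal N$ and $h\in[2I_1n,3I_1n]$.
\end{lemma}

\begin{proof}
The interaction energy of a crowded particle with all the other particles exceeds $2h$. Removing this particle in the integral that defines the kernel, we see that the mean number of crowded particles in $B(li,10L)$ is at most
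\begin{equation*}
z\,\Vol(B(0,10L))\,e^{-2h}=\Vol(B(0,10L))\,e^{-h}.
\end{equation*}

Now consider the kernel $\Pi_{O_k}$. Particles in $\Xi_k$ do not interact with those outside $O_k$. We keep only the configurations consisting of $n$ particles in $\Xi_k$, and use $n!\leq e^{n^2}$. For every boundary condition, this gives
\begin{equation*}
Z_{O_k}\geq\frac{z^n}{n!}Q_ne^{-A_0n^2}\geq e^{hn-I_1n^2}\geq e^{hn/2}.
\end{equation*}
Since $\Psi\geq0$, the configurations with at most $n/4$ particles contribute at most $\exp(hn/4+\Vol(O_0))$ to $Z_{O_k}$. Their probability is thus at most $\exp(\Vol(O_0)-hn/4)$. For any other configuration, some cell meeting $O_k$ contains more than $n/(4n_L)\geq2h/A_1$ particles, and so is heavy. The consistency of the kernels and a union bound over $k$ complete the proof.
\end{proof}

\begin{lemma}\label{geolm}
If $i$ is regular, then no chain of particles with steps of length at most $1$ starts in $\Xi_i$ and leaves $B(li,2L)$.
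\end{lemma}

\begin{proof}
We may assume that $i=0$. Let $\mathcal H$ be the set of those centers of heavy cells that lie in $B(0,9L)$. By (a), for every particle $x\in B(0,10L)$ and every $c\in\mathcal H$,
\begin{equation}\label{alt}
|x-c|\leq3/2\qquad\text{or}\qquad|x-c|>L-1/2 .
\end{equation}
Heavy cells are nonempty, so any two points of $\mathcal H$ are at distance at most $2$ or more than $L-1$. Let $\mathcal H'$ be a maximal subset of $\mathcal H$ with mutual distances greater than $2$. These distances exceed $L/2$, and comparing volumes gives $N(\mathcal H')\leq37^d$. By (b), every point of $B(0,7L)$ is within distance $L+3/2$ of $\mathcal H$, and hence within distance $L+7/2<2L$ of $\mathcal H'$.

Let $\mathcal V$ consist of the points of $\mathcal H'$ and the vertices of their Voronoi cells. Each vertex is determined by $d+1$ points of $\mathcal H'$, so $N(\mathcal V)\leq c_d$. We claim that each particle $x\in B(0,2L)$ is within distance $\rho:=\sqrt{8L+12}$ of $\mathcal V$.

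Let $c$ be a point of $\mathcal H'$ nearest to $x$, so that $|c|<4L$. The Voronoi cell of $c$ is contained in $B(c,L+7/2)$. Indeed, otherwise it would contain, by convexity, a point whose distance from $c$ lies in $(L+7/2,2L]$. That point would belong to $B(0,7L)$ and be farther than $L+7/2$ from $\mathcal H'$, which is impossible. Thus the cell is a polytope, and $x=\sum_jt_jy_j$ is a convex combination of its vertices. If $|x-c|\leq3/2$, the claim is clear. Otherwise, by (\ref{alt}),
\begin{equation*}
\sum_jt_j|y_j-x|^2=\sum_jt_j|y_j-c|^2-|x-c|^2\leq(L+7/2)^2-(L-1/2)^2=\rho^2,
\end{equation*}
and the claim follows.

Suppose that a chain as in the statement exists. For each $t\in[1,2L]$, it contains a particle $x$ with $t-1<|x|\leq t$. Hence $t$ is within distance $\rho+1$ of $|y|$ for some $y\in\mathcal V$. So $[1,2L]$ is covered by $c_d$ intervals of length $2\rho+2$, which contradicts (\ref{L}).
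\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

Let $\mu$ be a Gibbs measure at activity $z\in[e^{2I_1n},e^{3I_1n}]$, $n\in\mathcal N$. Join two particles whenever their distance is at most $1$, and suppose that this graph has an infinite component. By Lemma \ref{geolm}, no cell visited by this component has a regular index. There is thus an infinite self-avoiding path of irregular sites in $\Z^d$ with steps of length at most $2/l$.

The number of self-avoiding paths of $r$ sites with such steps and a given starting point is at most $C^r$. Each of them contains at least $cr$ sites $i$ for which the balls $B(li,12L)$ are disjoint. Here $C$ and $c>0$ depend only on $d$ and $L$. By Lemma \ref{reglm} and the DLR equations, all these sites are irregular with probability at most $\varepsilon_n^{cr}$. We remove finitely many elements from $\mathcal N$ so that $C\varepsilon_n^c<1$ for all $n\in\mathcal N$. This does not affect the stated properties of $\mathcal Z$. Then, for $z\in\mathcal Z$, all the components are $\mu$-almost surely finite.

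Finally, let $A$ be an event depending on $\hat\gamma_\Delta$ for a bounded $\Delta$, and let $A^-$ be its image under the spin flip. For $\Lambda\in\mathcal L$ containing $\Delta$, let $\mathcal E_\Lambda$ be the event that all the components meeting $\Delta$ lie at distance greater than $1$ from $\Lambda^c$. There is no spin-spin interaction between different components, and $\chi$ is symmetric. Hence reversing the spins of the components meeting $\Delta$ preserves the restriction of $\Pi_\Lambda(\cdot|\hat\xi)$ to $\mathcal E_\Lambda$. It follows that $\mu(A\cap\mathcal E_\Lambda)=\mu(A^-\cap\mathcal E_\Lambda)$. Letting $\Lambda\nearrow X$, we obtain $\mu(A)=\mu(A^-)$.\hfill$\square$

\end{document}
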